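\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Spin}{{\rm Spin}(7)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\arraystretch}{1.3}

\title{Local moduli spaces of the homogeneous associative submanifolds in the 7-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Associative submanifolds in the round sphere $S^7$ are the links of Cayley cones in $\R^8$. We show that there are exactly ten homogeneous ones up to $\Spin$, and we determine the moduli space near each of them. Nine are unobstructed. Among these is Lotay's example $A_3$, whose 34-dimensional deformation space we give in closed form. The tenth, of constant curvature $1/16$, is obstructed: it has 11 non-trivial infinitesimal deformations, but every associative submanifold near it is congruent to it.
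\end{abstract}

\section{Introduction}

The cone over $S^7$ is $\C^4\setminus\{0\}$, which carries the Cayley calibration $\Phi_0=\frac12\omega_0^2+{\rm Re}\,\Omega_0$ with stabilizer $\Spin$ \cite{HL}. Contracting $\Phi_0$ with the position vector gives a nearly parallel $G_2$-structure $\varphi$ on $S^7$. The associative submanifolds of $(S^7,\varphi)$ are the 3-submanifolds with Cayley cones. They include special Legendrian submanifolds, Hopf lifts of holomorphic curves in $\C P^3$, and Lagrangian submanifolds of the nearly K\"ahler $S^6$. We call a connected associative submanifold {\bf homogeneous} if it is an orbit of a closed subgroup of $\Spin$.

Lotay \cite{Lotay}, building on Mashimo \cite{Mashimo}, listed the orbits of 3-dimensional subgroups: the totally geodesic $S^3$, four further Lagrangians $L_1,\dots,L_4$ in $S^6$, and $A_1,A_2,A_3$. Their infinitesimal deformations were computed by Lotay \cite{Lstab} and Kawai \cite{K1}; see also Moore \cite{Moore}. Kawai proved that $A_1$ is rigid, that $A_2$ is unobstructed, and that $A_3$ has a 34-dimensional space of infinitesimal deformations. He later showed that these are unobstructed to second order \cite{K2}, and left open whether they extend to actual deformations.

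We answer this question, and the same question for every homogeneous associative submanifold, with no condition on the group. Let $d(M)$ be the dimension of the space of infinitesimal associative deformations of $M$, and $d_0(M)$ the dimension of the $\Spin$-orbit of $M$.

\begin{thm}\label{main}
Up to $\Spin$, there are exactly ten homogeneous associative submanifolds in $S^7$: the eight above, $A_4\cong\SU(2)/\Z_3$ and $A_5\cong S^1\times S^2$. Near each of them the moduli space of associative submanifolds is a manifold, of the following dimension.
\[
\begin{array}{c|ccccc|cccc|c}
M&S^3&L_1&L_4&A_1&A_5&L_2&A_2&A_3&A_4&L_3\\ \hline
d(M)&12&17&18&18&17&22&30&34&24&29\\
d_0(M)&12&17&18&18&17&17&18&17&17&18\\
\text{moduli space}&12&17&18&18&17&22&30&34&24&18
\end{array}
\]
Thus all of them except $L_3$ are unobstructed. Every associative submanifold sufficiently close to $L_3$ is $\Spin$-congruent to $L_3$, so no non-trivial infinitesimal deformation of $L_3$ is integrable.
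\end{thm}

In particular, the coassociative cone over $L_3$ is not Jacobi integrable in the sense of \cite{Lstab}.

The deformations of $A_3$ are explicit. Let ${\rm Sp}(2,\C)\subset{\rm GL}(4,\C)$ be the stabilizer of $\tau=dz_1\wedge dz_4-dz_2\wedge dz_3$, and set
\[
\gamma_0(z)=(1,\sqrt3z,\sqrt3z^2,z^3),\qquad
j(z_1,z_2,z_3,z_4)=(-\bar z_4,\bar z_3,-\bar z_2,\bar z_1),\qquad
\Theta=\frac{1+ij}{\sqrt2}.
\]
For $g\in{\rm Sp}(2,\C)$ and a complex polynomial $h$ of degree at most 4, put $\gamma=g\gamma_0$ and
\begin{equation}\label{param}
x_{g,h}(z,b)=b\left(\gamma'(z)-\frac{\la\gamma'(z),\gamma(z)\ra}{|\gamma(z)|^2}\gamma(z)\right)+\overline{b\,h(z)}\,\frac{\gamma(z)}{|\gamma(z)|^2},
\qquad z\in\C,\ b\in\C\setminus\{0\}.
\end{equation}

\begin{thm}\label{mainA3}
For all $g$ and $h$, the closure $A(g,h)$ of the image of $\Theta x_{g,h}/|x_{g,h}|$ is an embedded associative 3-sphere in $S^7$, and $A(1,0)=A_3$. Every associative submanifold sufficiently close to $A_3$ is $\Spin$-congruent to some $A(g,h)$.
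\end{thm}

These spheres are ruled by great circles. Formula (\ref{param}) was suggested by Fox's description of ruled Cayley cones in terms of a minimal surface in $S^6$ and a holomorphic line subbundle \cite{Fox}, although our proof is direct.

The submanifold $A_4$ is congruent to $A_2$ under ${\rm SO}(8)$ but not under $\Spin$. It must therefore be added to the list of \cite{Lotay} when that list is read up to $\Spin$, as in \cite[Proposition 6.1]{K1}. The submanifold $A_5$ is a known special Legendrian (see e.g.\ \cite{CU}) which is not an orbit of a 3-dimensional group. The values of $d_0(A_2)$ and $d_0(A_3)$ are interchanged in \cite{K1}; the trivial deformations of $A_3$ are also described in \cite{K2}.

The paper is organized as follows. Section 2 collects the tools. In Section 3 we classify the homogeneous examples and compute $d$ and $d_0$. In Section 4 we construct the deformations of $A_3,A_4,A_2$ and $L_2$. In Section 5 we treat $L_3$ by means of a third order obstruction, which is evaluated in the appendix.

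\medskip\noindent{\bf Notation}: We write $\epsilon_1,\dots,\epsilon_4$ for the standard basis of $\C^4$. Hermitian products are linear in the first entry, $(\cdot,\cdot)_{L^2}$ is the $L^2$ product, and $\Delta\ge0$ is the Laplacian. The representation of $\SU(2)$ on binary forms of degree $n$ is $V_n$. Congruent means $\Spin$-congruent.

\section{Preliminaries}

\subsection{Associative deformations}

The moduli space is the set of compact embedded associative submanifolds with the $C^\infty$ topology. The infinitesimal deformations of such an $M$ form the kernel of a self-adjoint elliptic operator $D+1$ on normal vector fields \cite[Section 3]{K1}. We call $M$ {\bf unobstructed} if a neighborhood of $M$ in the moduli space is a smooth manifold with tangent space $\ker(D+1)$ at $M$.

\begin{lem}\label{kur}
Suppose that $M$ lies in a smooth family of associative submanifolds whose normal variation fields at $M$ span a space of dimension $d(M)$. Then $M$ is unobstructed, and every associative submanifold near $M$ belongs to the family.
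\end{lem}

\begin{proof}
We may pass to a subfamily with $d(M)$ parameters and injective differential. Write submanifolds near $M$ as normal graphs, and project the associative equation to the image of $D+1$. By the implicit function theorem in $C^{1,\alpha}$, the small solutions of the projected equation form a manifold of dimension $d(M)$. It contains all nearby associative submanifolds, and the subfamily maps to it by a local diffeomorphism.
\end{proof}

Let $\rot$ be the curl operator of $M$. By \cite[Corollaries 4.2 and 5.2]{K1},
\begin{align}
d(M)&=\dim\{f;\Delta f=8f\}+\dim\{v;\rot v=-2v\}&&\text{if $M$ is special Legendrian},\label{dsl}\\
d(M)&=\dim\{f;\Delta f=3f\}+\dim\{v;\rot v=3v\}&&\text{if $M\subset S^6$ is Lagrangian}.\label{dlag}
\end{align}
The last summand of (\ref{dlag}) counts the infinitesimal Lagrangian deformations $Jv$. A 3-submanifold of $S^6$ is associative in $S^7$ exactly when it is Lagrangian. Associative submanifolds are minimal, so linear functions on $\R^8$ restrict to solutions of $\Delta f=3f$.

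\subsection{Computations on $\SU(2)$}

We use the basis
$E_1=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
$E_2=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$,
$E_3=\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)$.
A complex function or vector field on $\SU(2)$ has {\bf type} $(n,m)$ if it is $V_n$-isotypic under left translations and has weight $m$ under right translation by $\exp(tE_3)$. Here $m\equiv n\pmod 2$. The next lemma restates computations in \cite{K1,Lstab}.

\begin{lem}\label{berger}
Let $(pE_1,pE_2,qE_3)$, with $p,q>0$, be an oriented orthonormal frame. Set $\rho=p^2/q$ and $\lambda(n,m)=p^2n(n+2)+(q^2-p^2)m^2$. Then $\Delta=\lambda(n,m)$ on functions of type $(n,m)$. The non-zero eigenvalues $\alpha$ of $\rot$ on vector fields of type $(n,m)$ have multiplicity $n+1$ and are
\[
\begin{cases}
\text{the two roots of }\alpha(\alpha+2\rho)=\lambda(n,m)&(|m|\le n-2),\\
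-2\rho-qn&(|m|=n),\\
-q(n+2)&(|m|=n+2).
\end{cases}
\]
\end{lem}

\begin{proof}
The formulas of \cite[Section 6.2]{K1} give the statement for $\Delta$. They also show that $\rot$ acts on type $(n,m)$ as $n+1$ copies of a Hermitian tridiagonal matrix. Its diagonal is $(-qm,-2\rho,qm)$, and its off-diagonal entries have squared moduli $\frac12p^2(n\pm m)(n\mp m+2)$. The three rows are present only when $|m-2|\le n$, $|m|\le n$, $|m+2|\le n$, respectively. The eigenvalues follow.
\end{proof}

\subsection{A second model of the Cayley form}\label{model}

Let $\SU(2)$ act irreducibly on $\C^4$ as in \cite[Section 6.1]{K1}, so that $E_3$ acts as ${\rm diag}(3i,i,-i,-3i)$ and the orbit of $[\epsilon_1]$ is the twisted cubic $[\gamma_0]$. This action preserves $\tau$ and $j$, and $\tau(x,y)=\la y,jx\ra$.

The complex structures $i,j,k=ij$ have K\"ahler forms $\omega_i=\omega_0$, $\omega_j={\rm Re}\,\tau$ and $\omega_k={\rm Im}\,\tau$. Since $\tau^2=-2\Omega_0$, we have $\Phi_0=\frac12(\omega_i^2-\omega_j^2+\omega_k^2)$. The isometry $\Theta$ commutes with $\SU(2)$ and $k$, and $\Theta i\Theta^{-1}=j$. Hence
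\[
\Phi':=\Theta^*\Phi_0=\tfrac12(\tau\wedge\bar\tau-\omega_0^2).
\]

Antilinear elements $X\in\mathfrak{so}(8)$ correspond to complex 2-forms $\eta_X(x,y)=\la y,Xx\ra$. Let $\mathfrak m$ be the space of those with $\eta_X\perp\tau$. The form $\Phi'$ is invariant under ${\rm Sp}(2){\rm U}(1)$. Under this group, the complement of $\mathfrak{sp}(2)\oplus\R i$ in $\mathfrak{so}(8)$ has irreducible summands of dimensions 2, 5 and 10, the last being $\mathfrak m$. As the stabilizer of $\Phi'$ has dimension 21, its Lie algebra is $\mathfrak{sp}(2)\oplus\R i\oplus\mathfrak m$.

\section{Homogeneous associative submanifolds in $S^7$}

We use the notation of \cite[Section 6.1]{K1} for the eight known examples. In particular,
\[
A_1=T^3\cdot\tfrac12(1,1,1,i),\qquad A_2=\SU(2)\cdot\epsilon_1,\qquad A_3=\SU(2)\cdot\tfrac1{\sqrt2}(0,1,i,0),
\]
and $L_2$ is the Hopf lift of the conic $\{z_1=0,\ z_2^2+z_3^2+z_4^2=0\}$. The orbit $A_2$ is congruent to the special Legendrian $A_2'=\SU(2)\cdot\frac1{\sqrt2}(1,0,0,1)$. Since $\Theta(i\epsilon_3)=\frac1{\sqrt2}(0,1,i,0)$, we have $A_3=\Theta(\SU(2)\cdot\epsilon_2)$.

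\begin{example}
Set
\[
A_4=\SU(2)\cdot\tfrac1{\sqrt2}(1,0,0,i)=\Theta(\SU(2)\cdot\epsilon_1)=e^{\pi i/4}A_2'.
\]
Multiplication by $e^{\pi i/4}$ changes the sign of $\Omega_0$. So $A_4$ is special Legendrian, and it is isometric to $A_2'$ by an orientation reversing map.
\end{example}

\begin{example}
Set
\[
A_5=\left\{\left(\tfrac i2e^{-3it},\tfrac{\sqrt3}2e^{it}y\right)\in\C\oplus\C^3;\ t\in\R/2\pi\Z,\ y\in S^2\subset\R^3\right\}.
\]
This is an orbit of ${\rm SO}(3)\times{\rm U}(1)\subset\SU(4)$, with metric $3dt^2+\frac34g_{S^2}$. Both $\omega_0$ and ${\rm Im}\,\Omega_0$ vanish on its cone, so it is special Legendrian.
\end{example}

We state the two results of this section before proving them.

\begin{prop}\label{dims}
The numbers $d(M)$ and $d_0(M)$ are as in Theorem \ref{main}.
\end{prop}

\begin{prop}\label{class}
Every homogeneous associative submanifold in $S^7$ is congruent to exactly one of the ten examples.
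\end{prop}

\begin{proof}[Proof of Proposition \ref{dims}]
From \cite[Section 6]{K1} we take the values of $d$ for $S^3,A_1,A_2,A_3$, and also the metrics and the numbers of eigenfunctions in the table below. The last two columns list the types on which $\rot=\alpha$ in Lemma \ref{berger}, where $|\alpha|=3$ for the $L_i$ and $|\alpha|=2$ in the last row. The search is finite, because $\lambda(n,m)\ge p^2(6n-4)$ for $|m|\le n-2$.
\[
\begin{array}{c|c|c|c|c|c}
&(p^2,q)&m\in&\text{functions}&\alpha<0&\alpha>0\\ \hline
L_1\cong\SU(2)&(\frac38,\frac32)&\Z&7&(0,\pm2),(3,\pm1)&\text{none}\\
L_2\cong\SU(2)/\Z_2&(\frac12,\frac12)&2\Z&6&(2,\pm2),(4,\pm6)&\text{none}\\
L_4\cong\SU(2)/D_3^*&(\frac16,\frac16)&6\Z&7&(6,\pm6),(16,\pm18)&(10,\pm6)\\
A_2',A_4\cong\SU(2)/\Z_3&(\frac13,\frac13)&3\Z&19&(0,0),(4,\pm6)&(4,0)
\end{array}
\]
The orientation decides which column applies. For $L_1$ and $L_2$ it is the non-empty one, since $G_2$ induces deformations. So $d(L_1)=7+10$ and $d(L_2)=6+16$. For $L_4$ the column must contain $\mathfrak g_2/\mathfrak{su}(2)$, a real form of $V_{10}$. The elements of $D_3^*\setminus\Z_6$ exchange $m$ and $-m$, so $d(L_4)=7+11$. Since $d(A_2')=30=19+11$, the opposite orientation gives $d(A_4)=19+5$. For $L_3$ there are 7 eigenfunctions \cite[Section 6.4]{K1}, and Lemma \ref{kernel} below gives $d(L_3)=7+22$.

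On $A_5$, the modes of frequency $k$ in $t$ and degree $l$ on $S^2$ have Hodge Laplacian $\frac13(k^2+4l(l+1))$. The value 8 occurs for $(k,l)=(\pm4,1),(0,2)$, which gives 11 functions. The value 4 occurs only for $(\pm2,1)$. This gives an 18-dimensional space of 1-forms, whose exact part has dimension 6. On the coexact part $\rot^2=4$, and a reflection exchanges the two eigenspaces of $\rot$. Hence $d(A_5)=11+6$.

The Cayley planes form one $\Spin$-orbit of dimension 12 \cite{HL}. Each $M\ne S^3$ in the list spans a subspace of dimension at least 6, whose pointwise stabilizer in $\Spin$ is trivial. So the stabilizer of $M$ embeds in its isometry group. That group has dimension 3 for $A_1,L_3,L_4$, and dimension 4 in the other cases. A 4-dimensional stabilizer is given in \cite{K1} for $L_1$ and $L_2$, and above for $A_5$. The circle $e^{tj}=\Theta e^{ti}\Theta^{-1}\subset\Spin$ preserves $A_3$ and $A_4$. Finally, a 4-dimensional stabilizer of $A_2$ would contain this circle, which is the identity component of the centralizer of $\SU(2)$. This is impossible, because $j\epsilon_1=\epsilon_4$ is not tangent to $A_2$.
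\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
The ten examples are distinguished by $d$ and the fundamental group. Let $M$ be an associative orbit of a closed connected subgroup $H$. Since $d\varphi=4*\varphi$, and $i(\xi)*\varphi$ vanishes on $M$ for every $\xi$, the submanifold $M$ is a critical point of $F(M)=\int_M\varphi$, with $F(M)\ne0$.

The image of $H$ in the isometry group of $M$ has dimension at most 6. Its semisimple part is therefore $0$, $\mathfrak{su}(2)$ or $\mathfrak{so}(4)$. In the last case $M$ is a round $S^3$ or $\R P^3$, and each simple factor is transitive. This leaves three cases.

(i) {\it A torus is transitive.} We may take it to be the maximal torus of $\SU(4)$. On the orbit through $z$, the functional $F$ is a multiple of ${\rm Im}(z_1z_2z_3z_4)$. The critical points with $F\ne0$ satisfy $|z_i|=\frac12$ and $z_1z_2z_3z_4=\pm\frac i{16}$. Complex conjugation lies in $\Spin$, so $M$ is congruent to $A_1$.

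In the other two cases we have a non-trivial homomorphism $\SU(2)\to H$. It is determined up to conjugacy in $\Spin$ by the representation on $\R^7$. The dimensions of the real irreducible summands are as follows.
\[
\begin{array}{c|cccccc}
\R^7&7&4+3&4+1+1+1&3+3+1&3+1+1+1+1&5+1+1\\ \hline
\R^8&7+1&4+3+1&4+1+1+1+1&3+3+1+1&4+4&8
\end{array}
\]

(ii) {\it $\SU(2)$ is transitive.} In the first four columns it fixes a vector. The corresponding linear function is constant on $M$ and satisfies $\Delta f=3f$, so it vanishes. Thus $M$ is congruent to a Lagrangian orbit in $S^6$ of a subgroup of $G_2$. By Mashimo \cite{Mashimo}, it is one of $S^3,L_1,\dots,L_4$. In the fifth column all orbits are totally geodesic.

In the last column we use the model $\Phi'$. On the orbit through $x$, the functional $F$ is a multiple of the ${\rm U}(2)$-invariant quartic $\Phi'(x,E_1x,E_2x,E_3x)$. Since $S^2V_3=V_6\oplus V_2$, such quartics are spanned by $|x|^4$ and $|\mu(x)|^2$, where $\mu:\C^4\to\mathfrak{su}(2)$ is the moment map. Our quartic is not constant on $S^7$: the orbits of $\epsilon_1$ and $\epsilon_2$ are associative, so its absolute values there are the volume elements 9 and 7. Hence $x\in M$ is a critical point of $|\mu|^2$ on $S^7$, that is, an eigenvector of $\mu(x)$.

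If $\mu(x)\ne0$, then $x$ is ${\rm U}(2)$-conjugate to $\epsilon_1$ or $\epsilon_2$. The set $\mu^{-1}(0)\cap S^7$ is a single ${\rm U}(2)$-orbit by the Kempf--Ness theorem \cite{KN}, since the binary cubics with distinct roots form a single ${\rm GL}(2,\C)$-orbit. So there are at most three congruence classes, and these are $A_2,A_3,A_4$.

(iii) {\it The $\SU(2)$-orbits are surfaces, and a commuting circle is transverse to them.} Each point of $M$ is fixed by a circle in $\SU(2)$, so $M$ lies in the sum of the odd-dimensional summands. A commuting circle acts trivially on an odd-dimensional summand of multiplicity one. Hence only the fourth column is possible. There the centralizer of ${\rm SO}(3)$ has identity component ${\rm diag}(e^{-3it},e^{it},e^{it},e^{it})$. So $M=\{(ae^{-3it},be^{it}y)\}$ with $a\in\C$, $b>0$ and $|a|^2+b^2=1$. On this family $F$ is a multiple of $b^3\,{\rm Im}\,a$. Therefore $a=\pm\frac i2$, and both signs give $A_5$.
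\end{proof}

Since $d=d_0$ for $S^3,L_1,L_4,A_1$ and $A_5$, Lemma \ref{kur} proves Theorem \ref{main} in these cases.

\section{The unobstructed cases}

\subsection{The cases $A_3$ and $A_4$}

In this subsection we work with $\Phi'$. Fix $g\in{\rm Sp}(2,\C)$ and let $\gamma=g\gamma_0$. Let $U_1\subset U_2\subset U_3$ be the osculating bundles over $\C P^1$, spanned successively by $\gamma,\gamma',\gamma''$. One checks that $\tau(\gamma_0,\gamma_0')=0$. Differentiating, we obtain
\[
U_3=\{y;\tau(\gamma,y)=0\}=(j\gamma)^\perp.
\]
Let $\tilde J$ be the complex structure on $U_3$ which equals $-i$ on $U_1$ and $i$ on $U_3\cap U_1^\perp$.

\begin{lem}\label{flip}
Every $\tilde J$-complex 2-plane in a fiber of $U_3$ is Cayley for $\Phi'$.
\end{lem}

\begin{proof}
Write $\omega_0|_{U_3}=\omega_1+\omega_2$ according to $U_3=U_1\oplus(U_3\cap U_1^\perp)$. The form $\tau|_{U_3}$ has kernel $U_1$, and the second summand is a quaternionic line. So $\tau\wedge\bar\tau=2\omega_2^2$ on $U_3$, and
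\[
\Phi'|_{U_3}=\omega_2^2-\tfrac12(\omega_1+\omega_2)^2=\tfrac12(\omega_2-\omega_1)^2.
\]
Here $\omega_2-\omega_1$ is the K\"ahler form of $\tilde J$.
\end{proof}

\begin{lem}\label{alg}
\begin{enumerate}
\item If $X\in\mathfrak{sp}(2,\C)$ and $P_X(z):=\tau(\gamma_0(z),X\gamma_0(z))$ vanishes identically, then $X\in\mathfrak{sl}(2,\C)$.
\item Let $(r,s)=(2,4)$ or $(1,3)$. If $Y\in\mathfrak m$ and $\eta_Y(u\epsilon_r,u\epsilon_s)=0$ for all $u\in\SU(2)$, then $Y=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Every quadratic form on $\C^4$ is $\tau(x,Xx)$ for a unique $X\in\mathfrak{sp}(2,\C)$. So $X\mapsto P_X$ is onto the polynomials of degree at most 6. Its kernel has dimension 3 and contains $\mathfrak{sl}(2,\C)$, which proves 1.

The kernel of $\tau:\Lambda^2\C^4\to\C$ is the irreducible representation $V_4$, and it contains $\epsilon_r\wedge\epsilon_s$. So in 2 the form $\eta_Y$ is a multiple of $\tau$, and hence zero.
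\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA3}]
{\it Embeddedness.} The components of $\gamma\wedge\gamma'$ span the polynomials of degree at most 4. So $h=\eta(\gamma,\gamma')$ for a constant complex 2-form $\eta$. The points (\ref{param}) are exactly the non-zero vectors $x=a\gamma+b\gamma'$ with
\begin{equation}\label{cone}
\la\gamma,x\ra=bh=\eta(\gamma,x).
\end{equation}
The equation $\la\gamma,x\ra=\eta(\gamma,x)$ is unchanged by rescaling $\gamma$. It therefore defines a smooth real subbundle of $U_2$ over all of $\C P^1$, complementary to $U_1$. Since $U_2/U_1$ has degree $-1$, the unit circle bundle is $S^3$. The map $U_2\setminus U_1\to\C^4$ is an immersion because $\gamma,\gamma',\gamma''$ are independent. It is injective because distinct tangent lines of a twisted cubic are disjoint. So $A(g,h)$ is an embedded 3-sphere, and $A(1,0)=\Theta(\SU(2)\cdot\epsilon_2)=A_3$.

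{\it The Cayley condition.} The differential $dx$ takes values in $U_3$. The map $y\mapsto(y\bmod U_1,\ \la\gamma,y\ra)$ is a complex linear isomorphism $(U_3,\tilde J)\to U_3/U_1\oplus\C$. By (\ref{cone}), it sends $dx$ to
\[
\Bigl((a\,dz+db)\gamma'+b\,dz\,\gamma'',\quad d(bh)-\la\gamma',x\ra\,dz\Bigr).
\]
This is complex linear in $(dz,db)$. So the tangent spaces of the cone are $\tilde J$-complex, and $A(g,h)$ is associative by Lemma \ref{flip}. The first entry also shows that these tangent spaces meet $U_1$ trivially.

{\it Completeness of the family.} Let $\mathfrak n$ be a complement of $\mathfrak{sl}(2,\C)$ in $\mathfrak{sp}(2,\C)$. Consider the Cayley cones parametrized by $e^Yx_{e^X,h}$, where $X\in\mathfrak n$ and $Y\in\mathfrak m$. They depend on $14+10+10=34=d(A_3)$ real parameters. By Lemma \ref{kur}, it suffices to show that if the variation field of $(X,Y,h)$ at the origin is everywhere tangent to the cone, then $(X,Y,h)=0$.

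At $x\in U_2\cap U_1^\perp$, the variation field equals $Xx+Yx$ modulo $U_1$. So $Xx+Yx\in U_3$. Replacing $x$ by $ix$, we see that $Xx\in U_3$ and $Yx\in U_3$ separately. As $|\gamma_0|^2=(1+|z|^2)^3$, the first condition reads
\[
(1+z\bar z)P_X'(z)=6\bar zP_X(z).
\]
Comparing powers of $\bar z$ gives $P_X=0$, so $X=0$ by Lemma \ref{alg}. The second condition reads $\eta_Y(u\epsilon_2,u\epsilon_4)=0$ for all $u\in\SU(2)$, so $Y=0$. The remaining variation field $\overline{bh}\,\gamma_0/|\gamma_0|^2$ lies in $U_1$, and is tangent only if $h=0$.
\end{proof}

\begin{prop}\label{A4}
The submanifold $A_4$ is unobstructed. Every associative submanifold near it is congruent to the image under $\Theta$ of the Hopf lift of $[g\gamma_0]$, for some $g\in{\rm Sp}(2,\C)$.
\end{prop}

\begin{proof}
The cone over $[g\gamma_0]$ has tangent spaces $U_2$, so it is Cayley by Lemma \ref{flip}. Move the cone over $[\gamma_0]$ by $e^Ye^X$, with $X\in\mathfrak n$ and $Y\in\mathfrak m$. If the variation field is tangent, then as before $XU_1\subset U_2$ and $YU_1\subset U_2$. These give $P_X=0$ and $\eta_Y(u\epsilon_1,u\epsilon_3)=0$, so $X=Y=0$. Since $14+10=d(A_4)$, Lemma \ref{kur} applies.
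\end{proof}

\subsection{The cases $A_2$ and $L_2$}

The case $A_2$ is due to Kawai \cite[Theorem 1.1]{K1}. The following argument covers both cases.

\begin{prop}\label{cpx}
Let $M$ be the Hopf lift of a smooth conic (resp.\ a twisted cubic). The actions of ${\rm PGL}(4,\C)$ and $\Spin$ induce a space of infinitesimal deformations of $M$ of dimension 22 (resp.\ 30). Hence $L_2$ and $A_2$ are unobstructed.
\end{prop}

\begin{proof}
We have $\mathfrak{spin}(7)=\mathfrak{su}(4)\oplus\mathfrak m_6$, where $\mathfrak m_6$ is a 6-dimensional space of antilinear maps. Suppose that $X\in\mathfrak{gl}(4,\C)$, $Y\in\mathfrak m_6$, and $X+Y$ is tangent to the complex cone over $M$. Then $X$ and $Y$ are tangent separately.

Let $\gamma$ be a polynomial parametrization of the curve. The identity $Y\gamma(z)\wedge\gamma(z)\wedge\gamma'(z)=0$ is polynomial in $z$ and $\bar z$, so $Y\gamma(w)\wedge\gamma(z)\wedge\gamma'(z)=0$ for all $z,w$. The tangent lines have no common point, so $Y\gamma=0$. The kernel of the 2-form $\eta_Y$ then has dimension at least 3, which forces $Y=0$. The ${\rm PGL}(4,\C)$-orbit of the curve has real dimension 16 (resp.\ 24), and $\mathfrak m_6$ adds 6. The last assertion follows from Lemma \ref{kur}.
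\end{proof}

\section{The obstructed case $L_3$}

\subsection{The Lagrangian equation in $S^6$}

Let $\varphi_0$ be the $G_2$ 3-form on $\R^7$, so that $\la JX,Y\ra=\varphi_0(x,X,Y)$ at $x\in S^6$. Let $L\subset S^6$ be Lagrangian. We orient $L$ so that, for oriented orthonormal frames $\{e_i\}$, the non-zero components of $\varphi_0$ at $x\in L$ are
\begin{equation}\label{phi}
\varphi_0(x,e_i,Je_j)=\delta_{ij},\qquad
\varphi_0(e_i,e_j,Je_k)=\varepsilon_{ijk}=-\varphi_0(Je_i,Je_j,Je_k).
\end{equation}
We write $\times$ for the vector product of the 3-manifold $L$, and $JC(X,Y)$ for its second fundamental form. The cubic form $C_{ijk}=\la C(e_i,e_j),e_k\ra$ is symmetric and trace-free \cite{Ejiri}. For a vector field $v$ on $L$, set
\[
A_vX=C(v,X),\qquad B_vX=\nabla_Xv+X\times v,\qquad N(v)=\adj(A_v)v-\adj(B_v)v,
\]
where $\adj$ is the adjugate. Note that $N$ is homogeneous of degree 3.

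\begin{lem}\label{exact}
For small $v$, the graph $x\mapsto(x+Jv)/|x+Jv|$ is Lagrangian if and only if
\begin{equation}\label{eq}
(\rot-3)v=\tfrac12(\rot+3)\,C(v,v)+N(v).
\end{equation}
\end{lem}

\begin{proof}
Put $y=x+Jv$, $A=A_v$, $B=B_v$ and $z=C(v,v)=Av$. The condition is $\varphi_0(y,dy,dy)=0$. Since $Jv$ is the cross product of $x$ and $v$ in $\R^7$, we have $dy(X)=(1-A)X+JBX$. By (\ref{phi}), the condition becomes
\begin{equation}\label{raw}
\sum\varepsilon_{ijk}\la(1-A)e_i,Be_j\ra e_k+\adj(1-A)v-\adj(B)v=0.
\end{equation}
As $A$ is trace-free, $\adj(1-A)=1+A+\adj A$. The first term of (\ref{raw}) equals
\[
2v-\rot v+z-\sum\varepsilon_{ijk}\la Ae_i,\nabla_jv\ra e_k.
\]
The Codazzi equation says that $\nabla_iC_{jkl}+\sum_m\varepsilon_{iml}C_{jkm}$ is symmetric in $i$ and $j$. Contracting with $\varepsilon_{nij}$ gives $\sum\varepsilon_{nij}\nabla_iC_{jkl}=C_{nkl}$. Hence
\[
\rot z=z-2\sum\varepsilon_{ijk}\la Ae_i,\nabla_jv\ra e_k.
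\]
Substituting these three identities into (\ref{raw}) gives (\ref{eq}).
\end{proof}

\subsection{The kernel for $L_3$}

Let $\Gamma\subset\SU(2)$ be the binary tetrahedral group. Its invariant binary forms are generated by Klein's forms
\[
t=xy(x^4-y^4),\qquad W=x^8+14x^4y^4+y^8,\qquad \chi=x^{12}-33x^8y^4-33x^4y^8+y^{12}.
\]
The element $\sigma={\rm diag}(e^{\pi i/4},e^{-\pi i/4})$ normalizes $\Gamma$. It fixes $W$, and changes the signs of $t$ and $\chi$.

The submanifold $L_3=\SU(2)/\Gamma$ is the orbit of a multiple of $t$ in the real form $\R^7$ of $V_6$. The frame $E_i/4$ is orthonormal \cite[Section 6.4]{K1}, so the curvature is $\frac1{16}$. The cubic form $C$ is $\Gamma$-invariant. In this frame it is therefore given by
\begin{equation}\label{C}
C(v,v)=2c\,(v_2v_3,\ v_3v_1,\ v_1v_2),\qquad c^2=\tfrac{15}{16},
\end{equation}
where the value of $c^2$ comes from the Gauss equation.

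Trivialize the complexified tangent bundle of $\SU(2)$ by left translations, with fiber $V_2$. For $a\in V_n$ and $\Xi\in V_n\otimes V_2$, let $[a,\Xi]$ be the vector field whose value at $g$ is the contraction of $g^{-1}a$ with the first factor of $\Xi$. It descends to $L_3$ when $\Xi$ is $\Gamma$-invariant. By the Peter--Weyl theorem, such fields span a dense subspace.

\begin{lem}\label{kernel}
On $L_3$, the operator $\rot$ acts on $[a,\Xi]$ as $\frac{n+2}4$, $0$, $-\frac n4$ when $\Xi$ lies in the summand $V_{n+2}$, $V_n$, $V_{n-2}$, respectively. The space $K=\ker(\rot-3)$ is an orthogonal sum $K_0\oplus K_1$ of 11-dimensional spaces, consisting of the real fields $[a,\chi]$ and $[a,t^2]$ with $a\in V_{10}$, respectively. The deformations induced by $G_2$ form $K_0$.
\end{lem}

\begin{proof}
The operator $\rot$ commutes with right translations, so Lemma \ref{berger} with $p=q=\frac14$ gives the eigenvalues up to a common sign. With the opposite sign, the eigenvalue 3 would require a $\Gamma$-invariant $\Xi\in V_{10}$. There is none, whereas $G_2$ does induce deformations. This fixes the sign, and shows that $K$ comes from $n=10$ and $\Xi\in V_{12}^\Gamma={\rm span}\{t^2,\chi\}$.

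Right translation by $\sigma$ is the antipodal map of $L_3$. It acts as $-1$ on $K_0$ and as $+1$ on $K_1$. The antipodal map preserves the normal fields $Jv$ induced by $\mathfrak g_2$, and anticommutes with $J$. So the corresponding fields $v$ lie in $K_0$, and they fill it because $\dim\mathfrak g_2/\mathfrak{su}(2)=11$.
\end{proof}

\subsection{The third order obstruction}

Let $v=[a,t^2]\in K_1$, and put $z=C(v,v)$ and $f=|v|^2$. Since $S^2V_{10}=V_0\oplus V_4\oplus\dots\oplus V_{20}$ does not contain $V_{10}$, we have $z\perp K$. So there is no obstruction at second order, and we may define a quartic form on $K_1$ by
\[
Q(v)=\bigl(z,\ 4z+18(\rot-3)^{-1}z\bigr)_{L^2}+\bigl(f,\ f-\tfrac12\Delta f\bigr)_{L^2}.
\]
We identify $a$ with a real spherical harmonic of degree 5 on $S^2$. Let $\Lambda_i$ be the action of $E_i/2$, so that $-\sum\Lambda_i^2=30$. Define a trace-free symmetric $3\times3$ matrix $T(a)$ by
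\[
T_{ij}(a)=\la\Lambda_ia,\Lambda_ja\ra-10|a|^2\delta_{ij}.
\]
The case $L_3$ rests on the following three statements.

\begin{prop}\label{grad}
Let $u,v\in K_1$ and $w=\frac12(\rot-3)^{-1}(\rot+3)C(v,v)$. Then
\[
6\bigl(C(u,v),w\bigr)_{L^2}+\bigl(u,N(v)\bigr)_{L^2}=\tfrac14\,dQ_v(u).
\]
\end{prop}

\begin{prop}\label{quartic}
The form $Q$ is a positive multiple of $294|a|^4-|T(a)|^2$.
\end{prop}

\begin{prop}\label{crit}
The only real critical point of $294|a|^4-|T(a)|^2$ is $a=0$.
\end{prop}

Proposition \ref{quartic} is proved in the appendix. We now prove the other two, and then finish the proof of Theorem \ref{main}.

\begin{proof}[Proof of Proposition \ref{grad}]
Put $h=\la u,v\ra$. Since $w=\frac12z+3(\rot-3)^{-1}z$, it suffices to show that
\begin{equation}\label{Nv}
(u,N(v))_{L^2}=(C(u,v),z)_{L^2}+(h,f-\tfrac12\Delta f)_{L^2}.
\end{equation}
A trace-free symmetric $3\times3$ matrix $S$ satisfies $\adj S=S^2-\frac12|S|^2$. By (\ref{C}), $|A_v|^2=\frac{15}8f$. So
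\begin{equation}\label{adjA}
\la u,\adj(A_v)v\ra=\la C(u,v),z\ra-\tfrac{15}{16}hf.
\end{equation}

Since $\rot v=3v$, we can write $\nabla_Xv=S_vX+\frac32v\times X$ with $S_v$ symmetric and trace-free. Then $B_vX=S_vX+\frac12v\times X$ and $S_vv=\frac12\grad f$. Expanding the adjugate gives
\begin{equation}\label{adjB}
\adj(B_v)v=\tfrac12S_v\grad f-\tfrac12|S_v|^2v+\tfrac14fv-\tfrac14\grad f\times v.
\end{equation}
The field $u\times v$ is divergence-free, so the last term is $L^2$-orthogonal to $u$. Next, $S_vu+S_uv=\grad h$, while $S_vu-S_uv=[u,v]+3u\times v$ is divergence-free. Hence
\[
(u,S_v\grad f)_{L^2}=\tfrac12(h,\Delta f)_{L^2}.
\]
The Bochner formula gives $\nabla^*\nabla v=(9-\frac18)v$. Together with $|\nabla v|^2=|S_v|^2+\frac92f$, this yields $|S_v|^2=\frac{35}8f-\frac12\Delta f$. So (\ref{adjB}) implies
\[
(u,\adj(B_v)v)_{L^2}=\tfrac12(h,\Delta f)_{L^2}-\tfrac{31}{16}(h,f)_{L^2}.
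\]
Subtracting this from the integral of (\ref{adjA}) gives (\ref{Nv}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Suppose that $a$ is a critical point with $|a|=1$. By Euler's identity, $|T|^2=294$. After a rotation, $T$ is diagonal. Put $N_i=-\Lambda_i^2$, $s=\frac32T_{33}$ and $u=\frac12(T_{11}-T_{22})$. Then
\[
Ha=294a,\qquad H:=\sum T_{ii}N_i=s(N_3-10)+u(N_1-N_2),\qquad \tfrac23s^2+2u^2=294.
\]
In the standard orthonormal basis $Y_m$ $(|m|\le5)$, we have $N_3Y_m=m^2Y_m$. The only non-zero entries of $N_1-N_2$ join $Y_m$ and $Y_{m+2}$, and they equal
\[
\tfrac12\sqrt{(30-m(m+1))(30-(m+1)(m+2))}.
\]

If two of the $T_{ii}$ agree, we may assume that $u=0$. Then $s=\pm21$ and $m^2-10=\pm14$ for some $m$, which is impossible.

So the $T_{ii}$ are distinct. The operator $H$ commutes with the half-turns about the three axes. On each eigenspace of a half-turn it is tridiagonal with non-zero off-diagonal entries, and so has simple spectrum. Any two characters of the four-group agree on some half-turn. Hence $H$ has simple spectrum, and $a$ is fixed by a half-turn, which we may take to be the third. Thus $a$ lies in the span of $Y_2-Y_{-2},\,Y_4-Y_{-4}$ or in the span of $Y_0,\,Y_2+Y_{-2},\,Y_4+Y_{-4}$. On these spaces, $H$ has the matrices
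\[
\begin{pmatrix}-6s&\sqrt{108}\,u\\ \sqrt{108}\,u&6s\end{pmatrix},\qquad
\begin{pmatrix}-10s&\sqrt{420}\,u&0\\ \sqrt{420}\,u&-6s&\sqrt{108}\,u\\0&\sqrt{108}\,u&6s\end{pmatrix}.
\]
The eigenvalues of the first have square $36s^2+108u^2=54\cdot294\ne294^2$.

For the second, let $(s,u)$ move along the ellipse $u^2=147-\frac13s^2$. As $u\ne0$, the coordinate $s$ is a local parameter. The first variation of the eigenvalue 294 is $\la a,(dH)a\ra=\frac23s\,ds+2u\,du=0$. Hence $s$ is a multiple root of
\[
\det(294-H)=840\,(3087+1281s+49s^2-s^3).
\]
This cubic is negative at $s=-7$ and positive at $s=0$, and its leading coefficient is negative. So it has three distinct real roots, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Sections 3 and 4, only $L_3$ remains. Let $M_k$ be associative submanifolds converging to $L_3$. We show that $M_k$ is congruent to $L_3$ for large $k$.

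The eigenvalue 3 of $\Delta$ has multiplicity 7 on $L_3$, and hence at most 7 on $M_k$. So the eight coordinate functions are linearly dependent on $M_k$, and $M_k$ lies in a hyperplane. Since $L_3$ spans $\R^7$, these hyperplanes converge to $\R^7$. After moving $M_k$ by elements of $\Spin$ tending to 1, we may assume that $M_k$ is Lagrangian in $S^6$. It is then the graph of a solution $v=v_k$ of (\ref{eq}), and $v_k\to0$ smoothly. By the implicit function theorem, we can move it further by elements of $G_2$ tending to 1 so that $v\perp K_0$.

Put $\delta=\|v\|_{L^2}$. Both $v$ and $0$ solve the minimal submanifold equation. So $v$ solves a homogeneous linear elliptic system whose coefficients are bounded in $C^\infty$ uniformly in $k$. Hence $v=O(\delta)$, where all estimates hold in every $C^r$ norm.

Write $v=v_1+v'$ with $v_1\in K_1$ and $v'\perp K$. By Lemma \ref{kernel}, $(\rot-3)^{-1}$ is bounded on $K^\perp$ in every Sobolev norm. So (\ref{eq}) gives first $v'=O(\delta^2)$, and then $v'=w+O(\delta^3)$, where $w$ is associated with $v_1$ as in Proposition \ref{grad}. Now pair (\ref{eq}) with a unit vector $u\in K_1$. Since $C(v_1,v_1)\perp K$, we obtain
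\[
0=3(u,C(v,v))_{L^2}+(u,N(v))_{L^2}=\tfrac14\,dQ_{v_1}(u)+O(\delta^4).
\]
By Propositions \ref{quartic} and \ref{crit}, $|dQ_{v_1}|\ge c_0\|v_1\|_{L^2}^3$ for a constant $c_0>0$. Since $\|v_1\|_{L^2}=\delta+O(\delta^2)$, we get $\delta^3=O(\delta^4)$. Thus $\delta=0$ for large $k$.
\end{proof}

\begin{rem}
Three great circles of $L_3$ pass through each of its points, and $\Gamma$ permutes them. So varying one ruling as in \cite{Fox} deforms the immersion of a finite cover of $L_3$. This is consistent with Theorem \ref{main}, which concerns $L_3$ itself.
\end{rem}

\appendix
\section{Proof of Proposition \ref{quartic}}

\subsection{Transvectants}

Give $V_n$ the invariant norm $\bigl|\sum a_ix^{n-i}y^i\bigr|^2=\sum|a_i|^2/\binom ni$. Regard $\Xi\in V_m\otimes V_n$ as a polynomial in $(x,y;\xi,\eta)$. Its $k$-th transvectant is
\[
\Xi^{(k)}=\frac{(m-k)!\,(n-k)!}{m!\,n!}(\partial_x\partial_\eta-\partial_y\partial_\xi)^k\,\Xi\,\Big|_{(\xi,\eta)=(x,y)}.
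\]
By the Clebsch--Gordan series, the component of $\Xi$ in $V_{m+n-2k}$ has squared norm $c_k^{m,n}|\Xi^{(k)}|^2$, where
\[
c^{m,n}_k=\binom mk\binom nk\Big/\binom{m+n-k+1}k.
\]
We shall need the following norms.
\[
\begin{array}{c|cccccccccc}
&t&W&t^2&\chi&tW&W^2&t^3&t^2W&\chi W&tW^2\\ \hline
|\cdot|^2&\frac13&\frac{24}5&\frac8{231}&\frac{32}5&\frac{24}{77}&\frac{384}{65}&\frac2{663}&\frac{384}{17765}&\frac{512}{85}&\frac{384}{1463}
\end{array}
\]

Up to the signs of the frame vectors, a tangent vector $v$ corresponds equivariantly to $\nu_0\xi^2+2\nu_1\xi\eta+\nu_2\eta^2\in V_2$, where $(\nu_0,\nu_1,\nu_2)=(v_1+iv_2,\ iv_3,\ v_1-iv_2)$. Then $|v|^2=\nu_0\nu_2-\nu_1^2$, which is half of the squared norm in $V_2$. By (\ref{C}), $C(v,v)$ has coordinates
\[
\pm c\,\bigl(-2\nu_1\nu_2,\ \tfrac12(\nu_2^2-\nu_0^2),\ 2\nu_0\nu_1\bigr).
\]

As an element of $V_{10}\otimes V_2$, the form $66t^2$ is $u_0\xi^2+2u_1\xi\eta+u_2\eta^2$, where, at $x=1$,
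\[
u_0=45y^2-30y^6+y^{10},\qquad u_1=10y-36y^5+10y^9,\qquad u_2=1-30y^4+45y^8.
\]
Let $\ell\in\{0,2,\dots,10\}$ and $k=10-\ell$. Put $u_{rs}=(u_r\otimes u_s)^{(k)}\in V_{2\ell}$. Explicitly,
\[
u_{rs}=\sum_i(-1)^i\binom kiP_{r+i}P_{s+k-i},\qquad P_r=\sum_i\binom\ell i\beta_{i+r}\,x^{\ell-i}y^i,
\]
where $\beta_2=\beta_{10}=1$, $\beta_6=-\frac17$, and the other $\beta_i$ vanish. Define
\[
F_\ell=u_{02}-u_{11},\qquad Z_\ell=-2u_{12}\,\xi^2+(u_{22}-u_{00})\,\xi\eta+2u_{01}\,\eta^2\in V_{2\ell}\otimes V_2,
\]
and
\[
p_\ell=\frac{c_k^{10,10}|F_\ell|^2}{384},\qquad q_{\ell,r}=\frac{c_k^{10,10}\,c_r^{2\ell,2}\,|Z_\ell^{(r)}|^2}{768}\quad(r=0,1,2).
\]
Let $w_\ell(a)$ be the squared norm of the $V_{2\ell}$-component of $a\otimes a$, divided by $2\ell+1$.

We apply Schur orthogonality, omitting a positive factor common to all terms. The $V_{2\ell}$-isotypic part of $f$ has squared $L^2$ norm $w_\ell p_\ell$, and $\Delta=\frac14\ell(\ell+1)$ on it. The $V_{2\ell}$-isotypic part of $z$ has three components, of squared norms $c^2w_\ell q_{\ell,r}$. By Lemma \ref{kernel}, $\rot$ acts on them as $\mu_{\ell,r}=\frac{\ell+1}2,\,0,\,-\frac\ell2$ for $r=0,1,2$. Hence, up to this factor,
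\begin{equation}\label{Qsum}
Q=\sum_\ell o_\ell\,w_\ell(a),\qquad
o_\ell=\Bigl(1-\frac{\ell(\ell+1)}8\Bigr)p_\ell+\frac{15}{16}\sum_r\frac{4\mu_{\ell,r}+6}{\mu_{\ell,r}-3}\,q_{\ell,r}.
\end{equation}

\subsection{The coefficients}

The forms $F_\ell$ and $Z_\ell^{(r)}$ are $\Gamma$-invariant. The element $\sigma$ fixes the former and changes the sign of the latter. In each degree that occurs, these conditions leave at most one monomial in $t,W,\chi$. So only the lowest terms in $y$ are needed. In the next table, the last three columns are given at $x=1$, modulo $y^4$ for $\ell\le8$ and modulo $y^6$ for $\ell=10$.
\[
\begin{array}{c|c|c|c|c|c|c}
\ell&c_k^{10,10}&F_\ell&p_\ell&-2u_{12}&u_{22}-u_{00}&2u_{01}\\ \hline
0&\frac1{11}&\frac{528}7&\frac{66}{49}&0&0&0\\
2&\frac{225}{143}&0&0&\frac{160}7y&\frac{80}7&-\frac{160}7y^3\\
4&\frac{1260}{143}&-4W&\frac{252}{143}&-\frac{32}7y^3&\frac{64}7y^2&-\frac{32}7y\\
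6&\frac{315}{17}&-\frac{24}7t^2&\frac{180}{9163}&-\frac{24}7y&-\frac{44}7&40y^3\\
8&\frac{225}{19}&3W^2&\frac{405}{247}&48y^3&64y^2&-16y\\
10&1&-55t^2W&\frac{55}{323}&-20y+672y^5&1-2085y^4&900y^3
\end{array}
\]
The non-zero transvectants $Z_\ell^{(r)}$ are then as follows.
\[
\begin{array}{c|c|c|c}
(\ell,r)&Z_\ell^{(r)}&q_{\ell,r}&\mu_{\ell,r}\\ \hline
(2,0)&\frac{240}7t&5625/7007&3/2\\
(4,2)&-\frac{288}{49}t&720/7007&-2\\
(6,0)&-\frac{68}7tW&765/1078&7/2\\
(6,1)&-\frac{20}7\chi&1800/833&0\\
(8,0)&96t^3&1800/4199&9/2\\
(8,2)&-\frac{304}{15}tW&2280/1309&-4\\
(10,0)&-19tW^2&19/154&11/2\\
(10,1)&\frac32\chi W&6/187&0\\
(10,2)&\frac{19584}{19}t^3&6528/1729&-5
\end{array}
\]
As a check, the total norms require $384\sum p_\ell=3|u_1|^4$ and $384\sum q_{\ell,r}=6|u_1|^4$, where $|u_1|^2=\frac{176}7$. The tables do give $\sum p_\ell=\frac{242}{49}$ and $\sum q_{\ell,r}=\frac{484}{49}$.

Substituting in (\ref{Qsum}), we obtain the row $o_\ell$ below. The last row gives $w_\ell$ at the zonal harmonic $Y_0$. It equals $\frac12\int_{-1}^1\mathcal P_5^2\,\mathcal P_\ell$, where the $\mathcal P_\ell$ are the Legendre polynomials.
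\[
\begin{array}{c|cccccc}
\ell&0&2&4&6&8&10\\ \hline
o_\ell&\frac{66}{49}&-\frac{84375}{14014}&-\frac{1404}{539}&\frac{823815}{36652}&-\frac{758115}{174097}&\frac{971553}{184756}\\
w_\ell(Y_0)&\frac1{11}&\frac{10}{429}&\frac2{143}&\frac{80}{7293}&\frac{490}{46189}&\frac{756}{46189}
\end{array}
\]

\subsection{Identification of the quartic}

By Hermite reciprocity, the quartic invariants of $V_{10}$ correspond to the invariants of degree 10 of $V_4$, which form a 2-dimensional space. So $Q$ is a combination of $|a|^4$ and $|T(a)|^2$, and two evaluations determine it.

We have $T(Y_0)={\rm diag}(5,5,-10)$, so $|T(Y_0)|^2=150$. The last table gives
\[
Q(Y_0)=\frac{27648}{119119}=\frac{192}{119119}\,(294-150).
\]
Next we average over the unit sphere in $\R^{11}$. By the formula for fourth moments, the mean of $w_\ell$ is $\frac1{11}$ for $\ell=0$ and $\frac2{143}$ for $\ell>0$. Since $V_4$ occurs once in $S^2V_{10}$, the function $|T|^2$ is a multiple of $w_2$. Its mean is therefore $150\cdot\frac2{143}\cdot\frac{429}{10}=90$. As $\sum_{\ell>0}o_\ell=\frac{723}{49}$, the mean of $Q$ is
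\[
\frac1{11}\cdot\frac{66}{49}+\frac2{143}\cdot\frac{723}{49}=\frac{2304}{7007}=\frac{192}{119119}\,(294-90).
\]
Hence $Q=\frac{192}{119119}\bigl(294|a|^4-|T(a)|^2\bigr)$ in the normalization (\ref{Qsum}). This proves Proposition \ref{quartic}. \qed

\begin{thebibliography}{99}
\bibitem{CU} I. Castro and F. Urbano, On a new construction of special Lagrangian immersions in complex Euclidean space, Q. J. Math. 55 (2004).
\bibitem{Ejiri} N. Ejiri, Totally real submanifolds in a 6-sphere, Proc. Amer. Math. Soc. 83 (1981).
\bibitem{Fox} D. Fox, Cayley cones ruled by 2-planes: desingularization and implications of the twistor fibration, arXiv:0709.3115.
\bibitem{HL} R. Harvey and H. B. Lawson, Calibrated geometries, Acta Math. 148 (1982).
\bibitem{K1} K. Kawai, Deformations of homogeneous associative submanifolds in nearly parallel $G_2$-manifolds, arXiv:1407.8046.
\bibitem{K2} K. Kawai, Second order deformations of associative submanifolds in nearly parallel $G_2$-manifolds, arXiv:1610.07864.
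\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979.
\bibitem{Lotay} J. D. Lotay, Associative submanifolds of the 7-sphere, arXiv:1006.0361.
\bibitem{Lstab} J. D. Lotay, Stability of coassociative conical singularities, arXiv:0910.5092.
\bibitem{Mashimo} K. Mashimo, Homogeneous totally real submanifolds of $S^6$, Tsukuba J. Math. 9 (1985).
\bibitem{Moore} K. Moore, Deformations of conically singular Cayley submanifolds, arXiv:1710.09130.
\end{thebibliography}

\end{document}
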